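\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ident}{\mathbf{I}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Sph}{\mathbb{S}^{p-1}_s}
\newcommand{\iso}{\textnormal{iso}}
\newcommand{\Err}{\textnormal{Err}}
\newcommand{\HT}{\Psi_s}
\newcommand{\eps}{\epsilon}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\One}[1]{\mathbbm{1}\{{#1}\}}

\title{A short proof of convergence for the\\ sparse monotone single index model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
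We revisit the SOD-SIM algorithm of Dai, Song, Barber and Raskutti, which estimates the sparse index vector of a single index model with an unknown monotone link. Their main theorem states that the iterates converge linearly, up to a statistical error of order $s^{1/2}\log(np/\delta)/n^{1/3}$ and an identifiability tolerance. We give a short, self-contained proof. A single contraction inequality covers the initialization as well as every later iteration, and the error of isotonic regression is bounded, for all sparse directions at once, by integrating over level sets and applying Cauchy--Schwarz. The contraction factor is unchanged, and the statistical error improves to $(s/n)^{1/3}\sqrt{\log(np/\delta)}$.
\end{abstract}

\section{Introduction}
In the monotone single index model, a response $Y\in\R$ depends on features $X\in\R^p$ through
\[\mathbb{E}[Y\mid X]=g_\star(X^\top u_\star),\]
where neither the unit vector $u_\star$ nor the non-decreasing function $g_\star$ is known. The model covers generalized linear models with a misspecified link, as well as classification from corrupted or positive-unlabeled data. For sparse $u_\star$, \citet{dai2022} proposed the Sparse Orthogonal Descent Single-Index Model (SOD-SIM) algorithm and proved a finite sample guarantee that needs no symmetry of the design. This paper gives a simpler proof of that guarantee.

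\subsection{Prior work}
The closest work is \cite{dai2022}, which contains the only proof of the theorem that we know of. (Our comparisons refer to its arXiv version.) That proof has three parts. The first shows that the initial vector is not negatively correlated with $u_\star$. The second treats one iteration, using the relative concavity inequality for hard thresholding of \citet{liu2020} and leading to a quadratic inequality for the new error. The third bounds the effect of the noise on isotonic regression. It combines a partition from \citet{chatterjee2015}, the contraction theorem for the sliding window norm of \citet{yang2019}, and a recursive count of the orderings induced by linear functions.

Alternating isotonic regression with a perceptron-type step goes back to the Isotron of \citet{kalai2009}; see also \cite{kakade2011,hu2024} and, for sparse versions, \cite{ganti2017}. From the Isotron analysis we borrow the expansion of the squared distance to $u_\star$, the use of the origin as a starting point, and the residual inequality of Lemma~\ref{lem:iso}(d), which is also used in \cite{dai2022}. Restricting a step to a union of supports is standard for iterative hard thresholding \cite{blumensath2009}. Lemma~\ref{lem:HT} is a convenient weak form of a sharp bound of \citet{shen2018}, and follows from \cite[Lemma 1]{liu2020} as well. We include short proofs of both lemmas.

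The $n^{-1/3}$ rate for isotonic regression along a fixed ordering is classical \cite{zhang2002,chatterjee2015,yang2019}. \citet{shang2026} recently gave an elementary proof of the instance-specific rate in the well-specified Gaussian model, and \citet{balabdaoui2019} obtained the cube root rate for least squares in the single index model. Passing from monotone functions to their level sets is also a known device, found in \cite{baraud2016,han2021} and in the random design analysis of \cite{dai2022}. We apply it to the difference of two isotonic fits, on an event like the sliding window bound of \cite{yang2019}.

\subsection{Our contributions}
The proof is simplified in three ways.
\begin{itemize}
\item \emph{The initialization needs no analysis of its own.} Up to scaling, it is the usual update applied at $u=0$, and the one-step bound is valid there.
\item \emph{The one-step bound comes from a single expanded square.} Noise is split off by the triangle inequality, and thresholding costs a fixed factor. No quadratic inequality has to be solved.
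\item \emph{The uniform bound for isotonic regression is one chain of inequalities}, displayed in~\eqref{eqn:chain}. It replaces the partition, the sliding window contraction theorem and the count of orderings.
\end{itemize}
Apart from the subgaussian tail bound and basic facts about convex projections, the only result we quote is the textbook bound on the number of subsets cut out by halfspaces.

\section{Main results}
We observe a fixed matrix $\X\in\R^{n\times p}$, with rows $X_1,\dots,X_n$, and a response vector $\Y\in\R^n$ with average $\bar Y$. Functions of a real variable, including indicators, act on vectors entrywise. We write $v_T$ for the vector $v$ with its entries outside $T$ set to zero, and $\Sph$ for the set of $s$-sparse unit vectors in $\R^p$.

\subsection{Algorithm}
Fix a step size $\eta>0$ and a sparsity level $s\leq p$. The hard thresholding operator is $\HT(v)=v_S$, where $S$ indexes $s$ entries of $v$ of largest magnitude; any rule for ties is allowed. For $v,y\in\R^n$, the isotonic regression $\iso_v(y)$ is the Euclidean projection of $y$ onto the closed convex cone
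\[\mathcal{K}_v=\{z\in\R^n: z_i\leq z_j\text{ whenever }v_i\leq v_j\}.\]
The elements of $\mathcal{K}_v$ are the vectors $g(v)$ with $g$ non-decreasing. For $u\in\Sph\cup\{0\}$, define
\begin{equation}\label{eqn:F}
F(u)=\HT(\tilde u),\qquad \tilde u=u+\frac{\eta}{n}(\ident_p-uu^\top)\X^\top\big(\Y-\iso_{\X u}(\Y)\big).
\end{equation}
Since $\iso_0(\Y)=\bar Y\ones_n$, the vector $F(0)$ is a positive multiple of $\HT(\X^\top(\Y-\bar Y\ones_n))$. The SOD-SIM algorithm \cite[Algorithm 1]{dai2022} can therefore be written as
\begin{equation}\label{eqn:alg}
u_0=\frac{F(0)}{\norm{F(0)}_2},\qquad u_{t+1}=\frac{F(u_t)}{\norm{F(u_t)}_2}\quad(t\geq0).
\end{equation}
If $F(0)=0$, we let $u_0$ be any element of $\Sph$; this case is discussed in Appendix~\ref{sec:degenerate}. The later denominators never vanish, because for $u\in\Sph$,
\begin{equation}\label{eqn:norm}
\norm{F(u)}_2\geq\norm{\tilde u_{\supp(u)}}_2\geq\inner{\tilde u}{u}=1.
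\end{equation}

\subsection{Convergence guarantee for fixed design $\X$}
\subsubsection{Assumptions}\label{sec:assumptions}
We work in the model
\[\Y=\mu_\star+\Z,\qquad \mu_\star=g_\star(\X u_\star),\]
under the following conditions from \cite{dai2022}.

\paragraph{Assumptions on the signal}
The link $g_\star:\R\to[-B,B]$ is non-decreasing and $L$-Lipschitz, and $u_\star$ is an $s_\star$-sparse unit vector. There are constants $0<\alpha\leq\beta$ and a tolerance $\eps_n>0$ such that
\begin{equation}\label{eqn:eig}
\norm{\X w}_2^2\leq\beta n\norm{w}_2^2\quad\text{for every $(2s+s_\star)$-sparse $w\in\R^p$},
\end{equation}
and, for every non-decreasing $g$ and every $u\in\Sph$ with $\norm{u-u_\star}_2\geq\eps_n$,
\begin{equation}\label{eqn:ID}
\norm{g(\X u)-\mu_\star}_2^2\geq\alpha L^2n\norm{u-u_\star}_2^2.
\end{equation}

\paragraph{Assumptions on the noise}
The $Z_i$ are independent, with $\mathbb{E}\exp(tZ_i)\leq\exp(t^2\sigma^2/2)$ for all $t\in\R$. The further conditions on the variances imposed in \cite{dai2022} are not needed.

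\subsubsection{Convergence guarantee for the estimation of $u_\star$}
\begin{theorem}\label{thm:main}
Suppose that the assumptions of Section~\ref{sec:assumptions} hold, and that
\begin{equation}\label{eqn:eta_s}
\eta\leq\frac{1}{L\beta},\qquad\frac{s}{s_\star}\geq c_s>\frac{1}{(\alpha\eta L)^2}.
\end{equation}
For any $\delta\in(0,1)$, with probability at least $1-\delta$, the iterates~\eqref{eqn:alg} satisfy
\begin{equation}\label{eqn:main}
\norm{u_t-u_\star}_2\leq\sqrt2\, r^t+C\left(\eps_n+\Big(\frac sn\Big)^{1/3}\sqrt{\log(np/\delta)}\right)\quad\text{for all }t\geq0.
\end{equation}
Here
\[r=\left(\frac{1-\alpha\eta L}{1-\sqrt{s_\star/s}}\right)^{1/2}<1,\]
and the constant $C$, given in~\eqref{eqn:C}, depends only on $\alpha,\beta,L,B,\sigma,\eta,c_s$.
\end{theorem}

Note that $\alpha\eta L\leq1$, so~\eqref{eqn:eta_s} forces $p\geq s\geq2$ and hence $\log(np/\delta)\geq\log2$. It follows that
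\[\Big(\frac sn\Big)^{1/3}\sqrt{\log(np/\delta)}\leq\frac{1}{\sqrt{\log2}}\cdot\frac{s^{1/2}\log(np/\delta)}{n^{1/3}}.\]
Theorem~\ref{thm:main} thus implies \cite[Theorem 1]{dai2022}, with the same $r$ and the same leading constant $\sqrt2$. The upper bound on $s_\star\log(4p/\delta)/n$ assumed there is not required for~\eqref{eqn:main}.

\subsection{Proof of Theorem~\ref{thm:main}}
We use one deterministic lemma and one probabilistic lemma, both under the hypotheses of the theorem and both proved in Appendix~\ref{sec:proofs}. Following \cite{dai2022}, we measure the noise by two quantities,
\[\Err_\infty=\frac{\norm{\X^\top\Z}_\infty}{n},\qquad
\Err_\iso=\sup_{u\in\Sph\cup\{0\}}\frac{\norm{\iso_{\X u}(\Y)-\iso_{\X u}(\mu_\star)}_2}{\sqrt n}.\]

\begin{lemma}\label{lem:step}
If $u\in\Sph\cup\{0\}$ and $\inner{u}{u_\star}\geq0$, then
\[\norm{F(u)-u_\star}_2\leq r\norm{u-u_\star}_2+R,\quad\text{where}\quad
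R=\frac{\eps_n+\eta\big(\sqrt{3s}\,\Err_\infty+\sqrt\beta\,\Err_\iso\big)}{\big(1-\sqrt{s_\star/s}\big)^{1/2}}.\]
\end{lemma}

\begin{lemma}\label{lem:noise}
Let $\lambda=4\sigma\sqrt{\log(np/\delta)}$. With probability at least $1-\delta/2$,
\[\Err_\infty\leq\lambda\sqrt{\beta/n}\qquad\text{and}\qquad\Err_\iso\leq2(B+\lambda)(s/n)^{1/3}.\]
\end{lemma}

Put $\kappa=1-c_s^{-1/2}$ and $r_0=\sqrt{(1-\alpha\eta L)/\kappa}$, so that $r\leq r_0<1$ by~\eqref{eqn:eta_s}. Define
\begin{equation}\label{eqn:C}
C=\frac{3\big(1+\eta\sqrt\beta\,(3B+16\sigma)\big)}{\sqrt\kappa\,(1-r_0)},\qquad
\omega=\Big(\frac sn\Big)^{1/3}\sqrt{\log(np/\delta)},\qquad\Delta=C(\eps_n+\omega).
\end{equation}
Unit vectors are at distance at most $2$, so we may assume $\Delta<2$. Then $\omega<2/3<\sqrt{\log2}$, which gives $s<n$ and $\sqrt{s/n}\leq(s/n)^{1/3}$. On the event of Lemma~\ref{lem:noise}, therefore,
\[\sqrt{3s}\,\Err_\infty+\sqrt\beta\,\Err_\iso\leq\sqrt\beta\,(2B+4\lambda)(s/n)^{1/3}\leq\sqrt\beta\,(3B+16\sigma)\,\omega,\]
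and so
\[R\leq(1-r)\Delta/3<1-r.\]

Write $d_t=\norm{u_t-u_\star}_2$, and note that $d_t\leq\sqrt2$ is equivalent to $\inner{u_t}{u_\star}\geq0$. Lemma~\ref{lem:step} at $u=0$ gives $\norm{F(0)-u_\star}_2\leq r+R<1$. Squaring shows that $\inner{F(0)}{u_\star}>0$, so $F(0)\neq0$ and $d_0\leq\sqrt2$.

Now suppose $d_t\leq\sqrt2$. By~\eqref{eqn:norm}, $u_{t+1}$ is the projection of $F(u_t)$ onto the unit ball, which contains $u_\star$. Hence, by Lemma~\ref{lem:step},
\[d_{t+1}\leq\norm{F(u_t)-u_\star}_2\leq rd_t+R\leq\sqrt2\,r+(1-r)\leq\sqrt2.\]
By induction, $d_{t+1}\leq rd_t+R$ for every $t\geq0$. Thus $d_t\leq\sqrt2\,r^t+R/(1-r)\leq\sqrt2\,r^t+\Delta$.\qed

\section{Discussion}
The improved rate passes to the fitted mean by the argument of \cite[Proposition 1]{dai2022}. Since $g_\star(\X u_t)\in\mathcal{K}_{\X u_t}$, we have
\[\frac{\norm{\iso_{\X u_t}(\Y)-\mu_\star}_2}{\sqrt n}\leq\Err_\iso+\frac{\norm{g_\star(\X u_t)-\mu_\star}_2}{\sqrt n}\leq\Err_\iso+L\sqrt\beta\,\norm{u_t-u_\star}_2.\]
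Independence of the noise is used only to make each linear form $\inner{v}{\Z}$ subgaussian with scale $\sigma\norm{v}_2$, so dependent noise with this property is covered too. Our proof does not address the question, raised in \cite{dai2022}, of whether SOD-SIM converges faster than $n^{-1/3}$ when the link is smooth.

\appendix
\section{Additional proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:step}}
Write
\[d=\norm{u-u_\star}_2,\qquad e=\mu_\star-\iso_{\X u}(\mu_\star),\qquad h=\iso_{\X u}(\Y)-\iso_{\X u}(\mu_\star),\]
so that $\Y-\iso_{\X u}(\Y)=e+\Z-h$. First we note that
\begin{equation}\label{eqn:e}
\norm{e}_2^2\geq\alpha L^2n\,(d^2-\eps_n^2).
\end{equation}
This is trivial if $d<\eps_n$. Otherwise, for $u\neq0$ it follows from~\eqref{eqn:ID}. For $u=0$, where $d=1$ and $\iso_0(\mu_\star)$ is constant, it follows from~\eqref{eqn:ID} at $-u_\star$ with a constant $g$.

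Let $T$ consist of $\supp(u)$, $\supp(u_\star)$ and the $s$ coordinates kept by $\HT(\tilde u)$. Let $Q$ be the orthogonal projection onto the vectors that are supported on $T$ and orthogonal to $u$; explicitly, $Qw=w_T-\inner{u}{w}u$. As $|T|\leq2s+s_\star\leq 3s$, condition~\eqref{eqn:eig} gives $\norm{Q\X^\top}_{\rm op}=\norm{\X Q}_{\rm op}\leq\sqrt{\beta n}$. By~\eqref{eqn:F},
\[\tilde u_T-u_\star=\Big(u-u_\star+\frac\eta nQ\X^\top e\Big)+\frac\eta nQ\X^\top(\Z-h).\]
The second term has norm at most $\eta(\sqrt{3s}\,\Err_\infty+\sqrt\beta\,\Err_\iso)$. For the first term, parts (b) and (d) of Lemma~\ref{lem:iso} below, together with $\inner{u}{u_\star}\geq0$, give
\[\inner{Q\X^\top e}{u_\star-u}=\inner{e}{\X u_\star}-\inner{u}{u_\star}\inner{e}{\X u}\geq\norm{e}_2^2/L.\]
Expanding the square, and then using $\eta\beta\leq1/L$, \eqref{eqn:e} and $\alpha\eta L\leq1$, we get
\begin{align*}
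\Big\lVert u-u_\star+\frac\eta nQ\X^\top e\Big\rVert_2^2
&\leq d^2-\frac{2\eta}{Ln}\norm{e}_2^2+\frac{\eta^2\beta}{n}\norm{e}_2^2\\
&\leq d^2-\frac{\eta}{Ln}\norm{e}_2^2\leq(1-\alpha\eta L)d^2+\eps_n^2.
\end{align*}
Hence
\[\norm{\tilde u_T-u_\star}_2\leq\sqrt{1-\alpha\eta L}\;d+\eps_n+\eta\big(\sqrt{3s}\,\Err_\infty+\sqrt\beta\,\Err_\iso\big),\]
and Lemma~\ref{lem:HT} below, with $v=\tilde u$ and $w=u_\star$, finishes the proof.\qed

\subsubsection{Supporting lemmas}
\begin{lemma}\label{lem:HT}
Let $v,w\in\R^p$, where $w$ is $s_\star$-sparse, and let $\rho=\sqrt{s_\star/s}<1$. If $T$ contains $\supp(w)$ and the set $S$ of coordinates kept by $\HT(v)$, then
\[\norm{\HT(v)-w}_2^2\leq\frac{\norm{v_T-w}_2^2}{1-\rho}.\]
\end{lemma}
\begin{proof}
Let $D=\supp(w)\setminus S$ and $N=S\setminus\supp(w)$, and put $a=\norm{(v-w)_S}_2$ and $b=\norm{(v-w)_D}_2$. With $k=|S\cap\supp(w)|$, we have $|D|/|N|\leq(s_\star-k)/(s-k)\leq\rho^2$. No entry of $v$ in $D$ exceeds one in $N$ in magnitude, so $\norm{v_D}_2\leq\rho\norm{v_N}_2\leq\rho a$. Therefore
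\[\norm{\HT(v)-w}_2^2=a^2+\norm{w_D}_2^2\leq a^2+(b+\rho a)^2\leq(1+\rho+\rho^2)(a^2+b^2)\leq\frac{\norm{v_T-w}_2^2}{1-\rho}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:iso}
Let $v,w,y,y'\in\R^n$, and write $\hat y=\iso_v(y)$ and $\hat y'=\iso_v(y')$.
\begin{itemize}
\item[\textup{(a)}] On each block $J=\{i:\hat y_i=c\}\neq\emptyset$, the average of $y$ is $c$. In particular, $\norm{\hat y}_\infty\leq\norm{y}_\infty$.
\item[\textup{(b)}] $\inner{y-\hat y}{v}\leq0$.
\item[\textup{(c)}] $\norm{\hat y-\hat y'}_2^2\leq\inner{y-y'}{\hat y-\hat y'}$.
\item[\textup{(d)}] If $y=g_\star(w)$, then $\inner{y-\hat y}{w}\geq\norm{y-\hat y}_2^2/L$.
\end{itemize}
\end{lemma}
\begin{proof}
A convex projection satisfies $\inner{y-\hat y}{z-\hat y}\leq0$ for all $z\in\mathcal{K}_v$. For (a), take $z=\hat y\pm\tau\ones_J$ with $\tau>0$ small. For (b), take $z=\hat y+v$. For (c), take $z=\hat y'$ and add the same inequality with $y$ and $y'$ exchanged. For (d), use (a) and the monotonicity and Lipschitz continuity of $g_\star$ to write, on each block,
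\begin{align*}
\sum_{i\in J}(y_i-\hat y_i)w_i&=\frac{1}{2|J|}\sum_{i,j\in J}(y_i-y_j)(w_i-w_j)\\
&\geq\frac{1}{2L|J|}\sum_{i,j\in J}(y_i-y_j)^2=\frac1L\sum_{i\in J}(y_i-\hat y_i)^2,
\end{align*}
and sum over the blocks.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:noise}}
We use the following standard fact: for any $x_1,\dots,x_n\in\R^s$, there are at most $(n+1)^{s+1}$ sets of the form $\{i:x_i^\top u>c\}$ with $u\in\R^s$ and $c\in\R$. (This is Sauer's lemma for halfspaces, whose VC dimension is $s+1$; see \cite[Chapter 13]{devroye1996}.) Consequently the family
\[\mathcal{H}=\big\{\One{\X u>c}:u\in\R^p\text{ is $s$-sparse},\ c\in\R\big\}\subseteq\{0,1\}^n\]
has at most $p^s(n+1)^{s+1}\leq(np)^{2s+1}$ elements.

For fixed $v\in\R^n$ and $k\geq1$, the subgaussian tail bound reads
\[\mathbb{P}\big\{|\inner{v}{\Z}|>\lambda\sqrt k\,\norm{v}_2\big\}\leq2\Big(\frac{\delta}{np}\Big)^{8k}.\]
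Apply it with $k=1$ to the $p$ columns of $\X$ and the $n$ coordinate vectors, and with $k=s$ to all differences of two elements of $\mathcal{H}$. Since $p\geq s\geq2$, the total probability of failure is at most
\[2(n+p)\Big(\frac{\delta}{np}\Big)^{8}+2(np)^{4s+2}\Big(\frac{\delta}{np}\Big)^{8s}\leq\frac\delta2.\]
Suppose that no failure occurs. The columns of $\X$ have norm at most $\sqrt{\beta n}$ by~\eqref{eqn:eig}, which gives the bound on $\Err_\infty$. Also $\norm{\Z}_\infty\leq\lambda$.

Fix $u\in\Sph\cup\{0\}$, and let $a=\iso_{\X u}(\Y)$, $b=\iso_{\X u}(\mu_\star)$ and $h=a-b$. By Lemma~\ref{lem:iso}(a), the entries of $a$ and $b$ lie in $[-M,M]$, where $M=B+\lambda$. Define
\[h_\tau=\One{a>\tau}-\One{b>\tau}\in\{-1,0,1\}^n.\]
Both $a$ and $b$ are non-decreasing functions of $\X u$, so $h_\tau$ is a difference of two elements of $\mathcal{H}$. Integrating each coordinate gives
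\[\int_{-M}^Mh_\tau\,d\tau=h,\qquad\int_{-M}^M\norm{h_\tau}_2^2\,d\tau=\norm{h}_1\leq\sqrt n\,\norm{h}_2.\]
By Lemma~\ref{lem:iso}(c) and Cauchy--Schwarz,
\begin{equation}\label{eqn:chain}
\norm{h}_2^2\leq\inner{\Z}{h}=\int_{-M}^M\inner{\Z}{h_\tau}\,d\tau\leq\lambda\sqrt s\int_{-M}^M\norm{h_\tau}_2\,d\tau\leq\lambda\Big(2Ms\sqrt n\,\norm{h}_2\Big)^{1/2}.
\end{equation}
Rearranging, $\norm{h}_2/\sqrt n\leq(2M\lambda^2s/n)^{1/3}\leq2M(s/n)^{1/3}$.\qed

\subsection{The event $F(0)=0$}\label{sec:degenerate}
This subsection is not needed for Theorem~\ref{thm:main}, whose proof already shows that $F(0)\neq0$ on the event of Lemma~\ref{lem:noise} whenever $\Delta<2$. For completeness, we recover the additional assertion of \cite{dai2022} that $F(0)\neq0$ with high probability under a growth condition. The condition used in their proof is
\begin{equation}\label{eqn:growth}
\frac{s_\star\log(4p/\delta)}{n}\leq\frac{\alpha^2L^2}{2\sigma^2\beta},
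\end{equation}
together with $\eps_n\leq2$, so that~\eqref{eqn:ID} applies at $-u_\star$.

Let $w$ be the vector $\X u_\star$ with its average subtracted. If $F(0)=0$, then $\inner{w}{\Y}=0$. Lemma~\ref{lem:iso}(d) with $v=0$, followed by~\eqref{eqn:ID} at $-u_\star$, gives $\inner{w}{\mu_\star}\geq4\alpha Ln$. Since $\norm{w}_2^2\leq\beta n$, under~\eqref{eqn:growth} we have
\[\mathbb{P}\{F(0)=0\}\leq\mathbb{P}\{\inner{w}{\Z}\leq-4\alpha Ln\}\leq\exp\Big(-\frac{8\alpha^2L^2n}{\sigma^2\beta}\Big)\leq\frac\delta2.\]
Thus $F(0)\neq0$ and~\eqref{eqn:main} hold together with probability at least $1-\delta$.

In the statement of \cite[Theorem 1]{dai2022}, condition~\eqref{eqn:growth} appears with $\sigma$ in place of $\sigma^{-2}$, which seems to be a misprint. Theorem~\ref{thm:main} assumes neither version, so the error bound holds under both. The printed version cannot rule out $F(0)=0$, however, and some convention for $u_0$ is then unavoidable. For example, take $n=2$ and $p=s=17$, let $X_1=-X_2=u_\star$ be a coordinate vector, let $g_\star$ be the identity clipped to $[-1,1]$, and let $Z_1,Z_2$ be independent random signs. The assumptions hold with $s_\star=L=B=\beta=\eta=1$, $\alpha=1/4$, $\eps_n=2$ and arbitrarily large $\sigma$, yet $\mathbb{P}\{F(0)=0\}=1/4$.

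\end{document}
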